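# A short proof of the Astashkin–Lykov–Milman extrapolation theorem for limiting interpolation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin, Lykov and Milman proved that a real interpolation space with lattice parameter $F$ is an extrapolation space of the Lions–Peetre scale when $f\mapsto f(t^2)/t$ is bounded on $F$. We prove this in half a page by placing a decreasing function between two step functions. We also give short proofs of the rest of their characterization: the converse, the versions for general functors and for the $J$-method, and both reiteration theorems. We do not use $K$-divisibility, the strong fundamental lemma, Holmstedt's formula or duality of interpolation spaces. The original completeness, separability and density hypotheses are removed.

## 1. Results

### Notation

Let $\vec A=(A_0,A_1)$ be a Banach pair with norms $\|\cdot\|_0$ and $\|\cdot\|_1$, and put
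$$K(t,a)=\inf_{a=a_0+a_1}\big(\|a_0\|_0+t\|a_1\|_1\big),\qquad J(t,u)=\max(\|u\|_0,t\|u\|_1).$$
The function $K(t,a)$ is concave and increasing in $t$, and $K(t,a)/t$ is decreasing. The space $\tilde A_1$ has norm $\sup_t K(t,a)/t$, and $\vec A_{\theta,q}$ is the usual Lions–Peetre space. The pair is *ordered* if $A_1\subset A_0$ with norm at most one; then $K(1,a)=\|a\|_0$.

Throughout, $0<\theta<1$ and $1\le q\le\infty$. A *lattice* is a Banach lattice of measurable functions on $(0,1]$. Norms are infinite outside their spaces. By completeness, every lattice satisfies $\|\sum|f_n|\|\le\sum\|f_n\|$. Equality of spaces includes equivalence of norms. Define
$$\|a\|_{\langle\vec A\rangle_F^K}=\|K(\cdot,a)\|_F,\qquad 
\|a\|_{\theta,q}=(q\theta(1-\theta))^{1/q}\,\|s^{-\theta}K(s,a)\|_{L^q((0,1),\,ds/s)},$$
where the normalizing factor is $1$ for $q=\infty$. Finally, put
$$\xi(t)=\frac1{2\log(e/t)},\qquad \theta(t)=1-\xi(t),\qquad E_a(t)=t\,\|a\|_{\theta(t),q},$$
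$$Tf(t)=f(t^2)/t,\qquad Rf(t)=f(\sqrt t).$$

### The main theorem

We number the results of [ALM] as in the arXiv version. Its key result is the following.

**Theorem 1** ([ALM, Theorem 1]). *Let $F$ be a lattice containing the function $t$, and let $T$ be bounded on $F$. For every Banach pair, every $a\in A_0+A_1$ and every $q$,*
$$\frac1{2\sqrt e}\,\|a\|_{\langle\vec A\rangle_F^K}\le\|E_a\|_F\le C\,\|a\|_{\langle\vec A\rangle_F^K}.$$
*With $M=\|T\|_{F\to F}$ and $\kappa=\|t\|_F/\|t\chi_{(0,e^{-2}]}\|_F$, one may take*
$$C=(M+\kappa)\sum_{n\ge1}e^{(1-n)/2}(2n)^{\log_2M}.$$

The condition $t\in F$ means that $F$ contains $L^\infty(1/t)$, the space with norm $\|f(t)/t\|_\infty$.

### The rest of the characterization

An *interpolation lattice* is a lattice that is an interpolation space for $(L^\infty,L^\infty(1/t))$. Let $\mathcal C$ be the cone of nonnegative increasing concave functions on $(0,1]$. A pair is *$Conv_0$-abundant* if every $k\in\mathcal C$ with $k(0+)=0$ is equivalent to some $K(\cdot,a)$, with uniform constants. The pair $(L^1,L^\infty)$ on $(0,1]$ is an example, since there $K(t,f)=\int_0^tf^*$.

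**Theorem 2** ([ALM, Theorems 2 and 5]). *For an interpolation lattice $F$ the following are equivalent.*

- (a) *$T$ is bounded on $F$.*
- (b) *$\|E_a\|_F\asymp\|a\|_{\langle\vec A\rangle_F^K}$ on $\langle\vec A\rangle_F^K$, for every pair and every $q$.*
- (c) *For every pair, $K(s,a;\langle\vec A\rangle_F^K,\tilde A_1)\asymp K(s,E_a;F,L^\infty(1/t))$, uniformly in $a$, $s>0$ and $q$.*
- (d) *The equivalence in* (b) *holds for one $Conv_0$-abundant pair and one $q$.*
- (e) *$\langle\vec A_{\theta,q},A_1\rangle_F^K=\langle\vec A\rangle_F^K$ for every ordered pair and all $\theta,q$.*
- (f) *$\langle X_1,L^\infty\rangle_F^K=\langle X_2,L^\infty\rangle_F^K$ for some $X_i=(L^1,L^\infty)_{\theta_i,q_i}$ with $\theta_1<\theta_2$.*

**Theorem 3** (cf. [ALM, Theorem 3]). *Let $F$ be as in Theorem 1 and let $\vec A$ be ordered. Let $I_\theta$ be exact interpolation functors with characteristic functions $t^\theta$. Then, with constants depending only on $F$,*
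$$\big\|\,t\,\|a\|_{I_{\theta(t)}(\vec A)}\big\|_F\asymp\|a\|_{\langle\vec A\rangle_F^K}.$$

As in [ALM], this statement presupposes that the function on the left is measurable.

For the $J$-method, let $\vec A$ be ordered. Consider all representations $a=\int_0^1u(t)\,dt/t$ in $A_0$, with $u:(0,1]\to A_1$ strongly measurable. Taking infima over these, define
$$\|a\|^J_{\theta,q}=(q'\theta(1-\theta))^{-1/q'}\inf\|t^{-\theta}J(t,u(t))\|_{L^q(dt/t)},$$
$$\|a\|_{\langle\vec A\rangle_G^J}=\inf\|J(t,u(t))\|_G,\qquad 
\|a\|_{\vec A^J_{\xi,q,G}}=\inf\big\|\,\|u(t)\|^J_{\xi(t),q}\big\|_G.$$
Here $1/q+1/q'=1$, and the normalizing factor is $1$ for $q=1$. Up to continuous factors, $\|a\|_{\theta,q}$ and $\|a\|^J_{\theta,q}$ are monotone in $\theta$. Hence $E_a$ is measurable, and so is $\|u(t)\|^J_{\xi(t),q}$, by approximating $u$ with simple functions.

**Theorem 4** (cf. [ALM, Theorem 4]). *Let $G$ be a lattice with $L^1(dt/t^2)\subset G\subset L^1(dt/t)$ on which $R$ is bounded. Then $\langle\vec A\rangle_G^J=\vec A^J_{\xi,q,G}$ for every ordered pair and every $q$, with constants depending only on $G$.*

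**Theorem 5** ([ALM, Theorem 6]). *For an interpolation lattice $F$ the following are equivalent.*

- (a) *$R$ is bounded on $F$.*
- (b) *$\langle A_0,\vec A_{\theta,q}\rangle_F^K=\langle\vec A\rangle_F^K$ for every ordered pair and all $\theta,q$.*
- (c) *$\langle L^1,X_1\rangle_F^K=\langle L^1,X_2\rangle_F^K$ for some $X_i=(L^1,L^\infty)_{\theta_i,q_i}$ with $\theta_1<\theta_2$.*

For each of Theorems 2 and 5, [ALM] also lists the last condition with every ordered pair in place of $(L^1,L^\infty)$. That condition lies trivially between our last two.

### Previous work and what is new

Limiting spaces and their reiteration go back to Gomez and Milman [GM]. Extrapolation descriptions by the $\Sigma$- and $\Delta$-methods are due to Jawerth and Milman [JM], and their $p$-variants were developed in [KM]. Lattice parameters were introduced by Astashkin [A], and the $L^p$ scale was treated by Astashkin and Lykov [AL]. See [AM] for a survey. The only proofs I know of the general theorems above are those in [ALM].

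The proof of Theorem 1 in [ALM] has four stages. It compares the norms for different $q$, absorbs the range $t>1/e$ by a separate argument, estimates the integral for $q=1$ on the intervals $(t^{2^{n+1}},t^{2^n})$, and sums a series of iterates of $T$. I keep their idea of summing against iterates of $T$. The rest is replaced by the two-sided pointwise estimate (2), which holds for all $q$ and $t$ at once, and by one use of monotonicity.

For the other results the savings are larger.

| Result | Proof in [ALM] | Proof here |
|---|---|---|
| Theorem 3 | Strong fundamental lemma | A telescoping sum |
| Theorem 4 | Density argument, duality of $J$- and $K$-spaces, Theorem 1 | The same sum |
| Reiteration formulae | Holmstedt's formula | The same sum, or the triangle inequality |
| Their converses | Interpolation of auxiliary operators, self-improvement | One explicit test function each |
| Theorem 2(c) | $K$-divisibility | One near-optimal decomposition |

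Theorems 3 and 4 are also stronger than the originals. In [ALM], Theorem 3 assumes that the pair is Gagliardo complete. Theorem 4 there assumes that $G$ is separable, that $A_1$ is dense in $A_0$, and that $A_0^*$ is dense in $\langle A_1^*,A_0^*\rangle^K_{G'}$.

## 2. Proof of the main theorem

Put
$$k(t)=K(t,a),\qquad\varphi(t)=k(t)/t,\qquad k_n(t)=t\,\varphi\big((t/e)^n\big).$$
We use only that $\varphi$ is nonnegative and decreasing.

**The pointwise estimate.** Fix $t$, and let $\theta=\theta(t)\ge\frac12$ and $r=t/e$. Then $r^{1-\theta}=e^{-1/2}$. We have $\|a\|_{\theta,q}=N(\varphi)$ for the weighted $L^q$ norm
$$N(f)=(q\theta(1-\theta))^{1/q}\|s^{1-\theta}f(s)\|_{L^q((0,1),\,ds/s)},$$
and $N(\chi_{(0,r^n]})=\theta^{1/q}r^{n(1-\theta)}=\theta^{1/q}e^{-n/2}$. Since $\varphi$ decreases, for every $m\ge1$,
$$\varphi(r^m)\chi_{(0,r^m]}\le\varphi\le\sum_{n\ge1}\varphi(r^n)\chi_{(0,r^{n-1}]}.\tag{1}$$
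Apply $N$ and multiply by $t$:
$$\tfrac12e^{-m/2}k_m(t)\le E_a(t)\le\sum_{n\ge1}e^{(1-n)/2}k_n(t).\tag{2}$$
As $k\le k_1$, this gives the lower bound in Theorem 1.

**Polynomial growth.** The upper bound follows from (2) and the estimate
$$\|k_n\|_F\le(M+\kappa)(2n)^{\log_2M}\|k\|_F.\tag{3}$$
To prove (3), note that $T$ sends $tf(t)$ to $tf(t^2)$; in particular $M\ge1$. Choose $j$ with $n\le2^j<2n$ and put $\psi(t)=\varphi(t^{2^j})$. Then $\psi$ decreases and $t\psi=T^jk$. Since $t/e$ lies between $t^2$ and $e^{-2}$,
$$k_n(t)\le t\psi(t/e)\le t\psi(t^2)+t\psi(e^{-2}).$$
The first term has norm at most $M\|t\psi\|_F$. The second has norm at most $\kappa\|t\psi\|_F$, because $\psi(e^{-2})\chi_{(0,e^{-2}]}\le\psi$. Finally, $\|t\psi\|_F\le M^j\|k\|_F\le(2n)^{\log_2M}\|k\|_F$. This proves (3) and Theorem 1. ∎

## 3. General functors and reiteration

In Sections 3 and 4 the pair is ordered. Following the classical terminology [BL, §3.5], a Banach space $X$ with $A_1\subset X\subset A_0$ is *of class $\theta$*, with constant $\gamma\ge1$, if
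$$K(s,a)\le\gamma s^\theta\|a\|_X,\qquad\|u\|_X\le\gamma s^{-\theta}J(s,u)\qquad(0<s\le1,\ a\in X,\ u\in A_1).\tag{4}$$

The space $\vec A_{\theta,q}$ is of class $\theta$. This follows by applying its defining norm to the inequalities
$$\min(1,t/s)K(s,a)\le K(t,a),\qquad K(t,u)\le\min(1,t/s)J(s,u).$$

The space $I_\theta(\vec A)$ is of class $\theta$ with $\gamma=1$. Indeed, by the definition of the characteristic function, $I_\theta$ assigns the norm $s^{-\theta}|\lambda|$ to the scalar pair with norms $|\lambda|$ and $s^{-1}|\lambda|$. For the first inequality in (4), interpolate a functional $\ell$ with $|\ell|\le K(s,\cdot)$ and $\ell(a)=K(s,a)$. For the second, interpolate the map $\lambda\mapsto\lambda u$.

### The telescoping sum

This is the construction in the elementary fundamental lemma [BL, Lemma 3.3.2], with a free choice of scales. Given $a\in A_0$ and $1=r_0>r_1>\cdots>0$, choose $b_n\in A_1$, with $b_0=0$, such that
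$$\|a-b_n\|_0+r_n\|b_n\|_1\le2K(r_n,a).$$
By monotonicity of $K(\cdot,a)$ and $\varphi$, the differences $u_n=b_n-b_{n-1}$ satisfy
$$\|u_n\|_0\le4K(r_{n-1},a),\qquad\|u_n\|_1\le4\varphi(r_n).\tag{5}$$
If $K(r_n,a)\to0$, then $a=\sum_{n\ge1}u_n$ in $A_0$.

Take $r_n=r^n$ with $r=t/e$. By (5), $J(r^{n-1},u_n)\le4r^{n-1}\varphi(r^n)$. Hence, for $X$ of class $\theta$ and every $m\ge0$,
$$t\,\|a-b_m\|_X\le4\gamma\sum_{n>m}r^{(n-1)(1-\theta)}k_n(t).\tag{6}$$
Indeed, by (4) the $n$th term on the right bounds $t\|u_n\|_X$. If the right side is finite, then $\sum u_n$ converges in $X$. Its sum is $a$, because $tK(r^n,a)=r^nk_n(t)\to0$.

### Proof of Theorem 3

Use (4) with $s=t/e$ and (6) with $m=0$, both for $\theta=\theta(t)$. They give
$$e^{-1/2}k_1(t)\le t\,\|a\|_{I_{\theta(t)}(\vec A)}\le4\sum_{n\ge1}e^{(1-n)/2}k_n(t).$$
Conclude by $k\le k_1$ and (3). ∎

### Theorem 2, (a)⇒(e)

Let $X=\vec A_{\theta,q}$, and fix an integer $m\ge1/(1-\theta)$. For $n>m$ we have $r^{(n-1)(1-\theta)}\le t\,e^{-(n-1)(1-\theta)}$. So (6) gives
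$$K(t,a;X,A_1)\le t\|b_m\|_1+\|a-b_m\|_X\le2k_m(t)+4\gamma\sum_{n>m}e^{-(n-1)(1-\theta)}k_n(t).$$
By (3), $\langle\vec A\rangle_F^K\subset\langle X,A_1\rangle_F^K$. The reverse inclusion holds because $X\subset A_0$. ∎

### Theorem 5, (a)⇒(b)

For $X$ of class $\theta$, the triangle inequality for $K(s,\cdot)$ and the first inequality in (4) give
$$K(s,a)\le\gamma s^\theta K(s^{1-\theta},a;X,A_1),\qquad K(s,a)\le\gamma K(s^\theta,a;A_0,X).\tag{7}$$
Take $X=\vec A_{\theta,q}$ and $2^{-n}\le\theta$. The second inequality yields $K(\cdot,a)\le\gamma R^nK(\cdot,a;A_0,X)$. Thus $\langle A_0,X\rangle_F^K\subset\langle\vec A\rangle_F^K$. The reverse inclusion holds because $A_1\subset X$. ∎

## 4. The $J$-method: proof of Theorem 4

We first record the standard estimates (4) for the normalized $J$-norms. For $\theta\le\frac12$, $0<s\le1$ and $x\in A_1$,
$$s^{-\theta}K(s,x)\le\|x\|^J_{\theta,q}\le2s^{-\theta}J(s,x).\tag{8}$$
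If $x=\int_0^1v(t)\,dt/t$, then $K(s,x)\le\int_0^1\min(1,s/t)J(t,v(t))\,dt/t$, and Hölder's inequality gives the left side. For the right side take $v(t)=q'\theta(t/s)^{q'\theta}\chi_{(0,s)}(t)\,x$ if $q>1$, and $v=\chi_{(s/e,s)}\,x$ if $q=1$. Since $J(t,x)\le J(s,x)$ for $t\le s$, these choices give the constants $(1-\theta)^{-1/q'}\le2$ and $e^\theta\le2$.

By (8), $\|u(t)\|^J_{\xi(t),q}\le2\sqrt e\,J(t,u(t))$. This proves $\langle\vec A\rangle_G^J\subset\vec A^J_{\xi,q,G}$.

Conversely, let $a=\int_0^1u(t)\,dt/t$ with $g(t)=\|u(t)\|^J_{\xi(t),q}\in G$. We cut this integral into blocks, telescope each block, and reassemble the pieces.

**Blocks.** For $j\ge0$ put $t_j=e^{-2^j}$ and $D_j=(t_{j+1},t_j]$. Let $a_j$ and $m_j$ be the integrals of $u$ and $g$ against $dt/t$ over $D_j$, except that for $j=0$ we integrate over $(t_1,1]$. Put
$$h=g+\Big(\int_{t_0}^1g\,\frac{dt}t\Big)\chi_{D_0}.$$
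Then $\|h\|_G\le C_G\|g\|_G$. Since $\int_{D_0}dt/t=1$, we have $m_j=\int_{D_j}h\,dt/t$ for all $j\ge0$.

For $t>t_{j+1}$ we have $\xi(t)\ge2^{-j}/6$. So (8) gives $K(s,a_j)\le m_js^{2^{-j}/6}$ for $s\le1$. Write $a_j=m_jx_j$, with $x_j=0$ if $m_j=0$.

**Telescoping.** Apply (5) to $x_j$ with the scales $1,t_j,t_{j+1},\dots$. Since (5) implies $J(r_n,u_n)\le4K(r_{n-1},x_j)$, we obtain $x_{j,n}\in A_1$ with
$$x_j=\sum_{n\ge0}x_{j,n}\ \text{ in }A_0,\qquad J(t_{j+n},x_{j,n})\le c_n:=5e^{-2^n/12}.$$

**Reassembly.** Define
$$w(s)=\sum_{j,n\ge0}2^{-n}(R^nh)(s)\,\chi_{D_{j+n}}(s)\,x_{j,n}.$$
On each $D_l$ this is a finite sum, so $w$ is strongly measurable with values in $A_1$. The substitution $s=t^{2^n}$ gives $\int_{D_{j+n}}2^{-n}R^nh\,ds/s=m_j$. Since $\sum_{j,n}m_jc_n<\infty$, we may integrate term by term in $A_0$:
$$\int_0^1w(s)\,\frac{ds}s=\sum_{j,n}m_jx_{j,n}=a.$$
Finally, $s\le t_{j+n}$ on $D_{j+n}$, so $J(s,w(s))\le\sum_nc_n(R^nh)(s)$. Therefore
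$$\|a\|_{\langle\vec A\rangle_G^J}\le C_G\Big(\sum_{n\ge0}c_n\|R\|^n\Big)\|g\|_G,$$
and the series converges. Take the infimum over $u$. ∎

## 5. The converses and the $K$-functional formula

Now $F$ is an interpolation lattice. For $f\in L^\infty$ let
$$\hat f(t)=\inf\{\alpha+\beta t:\ \alpha,\beta\ge0,\ |f(s)|\le\alpha+\beta s\text{ a.e.}\}.$$
Then $\hat f\in\mathcal C$, and $f\mapsto\hat f(t)$ is a norm for each $t$. Also $|f|\le\hat f$ a.e., since rational $\alpha,\beta$ suffice. Part (i) of the next lemma is standard (see [BK]); a proof is included for completeness.

**Lemma.** (i) *There is a constant $C_F\ge1$ such that $\|\hat f\|_F\le C_F\|f\|_F$ for all $f\in F$.*

(ii) *Let $\rho>1$, $T_\rho f(t)=t^{1-\rho}f(t^\rho)$ and $R_\rho f(t)=f(t^{1/\rho})$. If $\|T_\rho k\|_F\le C\|k\|_F$ for all $k\in\mathcal C\cap F$, then $T$ is bounded on $F$. The same holds for $R_\rho$ and $R$.*

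*Proof.* (i) By Hahn–Banach, choose functionals $\ell_n$ on $L^\infty$ with $|\ell_n(g)|\le\hat g(2^{-n})$ and $\ell_n(f)=\hat f(2^{-n})$. The linear operator
$$Ug=\sum_{n\ge0}\ell_n(g)\chi_{(2^{-n-1},2^{-n}]}$$
satisfies $|Ug|\le2\hat g$. So it has norm at most $2$ on both $L^\infty$ and $L^\infty(1/t)$. Since $\hat f\le Uf$, interpolation gives (i).

(ii) By (i) and positivity, $T_\rho$ is bounded on $F$. If $\rho^n\ge2$, then $|Tf|\le T\hat f\le T_{\rho^n}\hat f=T_\rho^n\hat f$. The argument for $R$ is identical. ∎

Note also that if $F$ contains some $k\in\mathcal C$ with $k(0+)>0$, then $F=L^\infty$.

In Theorem 2, (a)⇒(b) is Theorem 1, and (b)⇒(d) and (e)⇒(f) are trivial. The implication (c)⇒(b) is the case $s=1$, since $L^\infty(1/t)\subset F$ and $\tilde A_1\subset\langle\vec A\rangle_F^K$. In Theorem 5, (b)⇒(c) is trivial. Four implications remain.

### Theorem 2, (d)⇒(a)

For $k=K(\cdot,a)$, estimate (2) gives $Tk\le k_2\le2eE_a$. By (d) and abundance, $\|Tk\|_F\le C\|k\|_F$ for all $k\in\mathcal C\cap F$ with $k(0+)=0$. This excludes $F=L^\infty$, because $k(t)=\min(1,t/\delta^2)$ has $Tk(\delta)=1/\delta$. So every $k\in\mathcal C\cap F$ has $k(0+)=0$, and the Lemma applies with $\rho=2$. ∎

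### Theorem 2, (f)⇒(a)

Fix $\alpha\in(\theta_1,\theta_2)$. The function $v(s)=s^{\alpha-1}$ lies in $X_1$, since $\int_0^sv=s^\alpha/\alpha$. Given $k=t\varphi\in\mathcal C\cap F$, put $f(s)=\varphi(s^{1-\alpha})$.

Considering the cases $s^{1-\alpha}\ge t$ and $s^{1-\alpha}<t$ shows that $f\le\varphi(t)+k(t)v$ for every $t$. Hence
$$K(t,f;X_1,L^\infty)\le(1+\|v\|_{X_1})\,k(t).$$
On the other hand, (7) with $s=t^{1/(1-\theta_2)}$ gives
$$\gamma K(t,f;X_2,L^\infty)\ge s^{-\theta_2}\int_0^sf\ge t f(s)=T_\rho k(t),\qquad\rho=\frac{1-\alpha}{1-\theta_2}>1.$$
So (f) yields $\|T_\rho k\|_F\le C\|k\|_F$, and the Lemma applies. ∎

### Theorem 5, (c)⇒(a)

Since $R$ is bounded on $L^\infty$, we may assume $F\ne L^\infty$. Keep $\alpha$ and $v$ as above, and let $k=t\varphi\in\mathcal C\cap F$. The function $k(s^\alpha)$ is concave and increasing, and tends to $0$ at $0$. So it equals $\int_0^sf$ for a decreasing $f\ge0$, and
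$$f(s)\le k(s^\alpha)/s=\varphi(s^\alpha)v(s).$$
Cutting $f$ at $s=t^{1/\alpha}$ gives the first inequality below, and (7) gives the second:
$$K(t,f;L^1,X_1)\le(1+\|v\|_{X_1})\,k(t),\qquad\gamma K(t,f;L^1,X_2)\ge k(t^{\alpha/\theta_2}).$$
By (c), the Lemma applies to $R_\rho$ with $\rho=\theta_2/\alpha>1$. ∎

### Theorem 2, (a)⇒(c)

Let $F_s$ be $F$ with the lattice norm $K(s,\cdot\,;F,L^\infty(1/t))$. Both $T$ and the subadditive map $f\mapsto\hat f$ have norm one on $L^\infty(1/t)$. So their norms on $F_s$ are at most $M$ and $C_F$. For $f=t\chi_{(0,e^{-2}]}$ we have $\hat f\ge e^{-2}t$, so the constant $\kappa$ of $F_s$ is at most $e^2C_F$.

With $k=K(\cdot,a)=t\varphi$, Theorem 1 therefore gives $\|E_a\|_{F_s}\asymp\|k\|_{F_s}$, uniformly in $s$ and $q$. It remains to show that
$$\|k\|_{F_s}\le K(s,a;\langle\vec A\rangle_F^K,\tilde A_1)\le6C_F\|k\|_{F_s}.\tag{9}$$

The left inequality follows from $K(\cdot,a)\le K(\cdot,a-b)+K(\cdot,b)$. For the right one, let $k=f+f_1$ with $f\in F$, and put $\lambda=\|f_1\|_{L^\infty(1/t)}$. By the Lemma, it suffices to find $b$ with
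$$\|b\|_{\tilde A_1}\le4\lambda,\qquad K(\cdot,a-b)\le6\hat f.$$
By continuity, $k(t)\le\hat f(t)+\lambda t$ for all $t\in(0,1]$. So $k(t)\le2\hat f(t)$ wherever $\varphi(t)\ge2\lambda$.

If $\varphi\ge2\lambda$ on all of $(0,1]$, take $b=0$. If $\varphi\le2\lambda$ on all of $(0,1]$, take $b=a$. Otherwise $\varphi(r)=2\lambda$ for some $r$, and we choose $b\in A_1$ with $\|a-b\|_0+r\|b\|_1\le2k(r)$. Then $\|b\|_{\tilde A_1}\le\|b\|_1\le4\lambda$, and
$$K(t,a-b)\le\begin{cases}k(t)+4\lambda t\le3k(t)\le6\hat f(t),&t\le r,\\[2pt] 2k(r)\le4\hat f(r)\le4\hat f(t),&t\ge r.\end{cases}$$
This proves (9) and completes the proofs of Theorems 2 and 5. ∎
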